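# Stretched-exponential mixing for skew products with discontinuities: a short proof by averaging over translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eslami proved that a circle extension of a piecewise $C^{1+\alpha}$ expanding map, with countably many branches and no Markov structure, mixes at a stretched-exponential rate unless the fibre function is cohomologous to a piecewise constant. We give a short, self-contained proof. The cancellation at high frequencies comes from the translation invariance of the $L^1$ norm and one application of the Cauchy–Schwarz inequality. The proof needs the fibre function to be only Lipschitz on each branch.

## 1. Introduction

### The theorem

Identify $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$ and consider
$$F(x,y)=(f(x),\,y+\tau(x))\quad\text{on }\mathbb T^2,$$
where $\tau$ is real valued. Suppose that $[0,1]$ is, up to a countable set, a finite or countable disjoint union of open intervals, on each of which $f$ is a $C^1$ diffeomorphism onto a subinterval of $(0,1)$. Let $\mathcal H_n$ be the set of inverse branches $h:D_h\to O_h$ of $f^n$, and put $\tau_n=\sum_{j<n}\tau\circ f^j$.

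We assume that there are $\alpha,\lambda\in(0,1)$ and $K>0$ such that the following hold.

* **(H1) Expansion and summability.** For each $n\ge1$ we have $|h'|\le\lambda^n$ for all $h\in\mathcal H_n$, and $\sum_{h\in\mathcal H_n}\|h'\|_\infty<\infty$.
* **(H2) Regularity.** For all $n\ge 1$, $h\in\mathcal H_n$ and $x,y\in D_h$,
$$|h'(x)|\le e^{K|x-y|^\alpha}|h'(y)|,\qquad |\tau_n(hx)-\tau_n(hy)|\le K|x-y|.$$
* **(H3) Covering.** For every nonempty open interval $J\subset[0,1]$, the set $f^n(J)$ has full measure for all large $n$.
* **(H4) Non-degeneracy.** There is no Lipschitz function $\chi:[0,1]\to\mathbb R$ such that $\tau-\chi\circ f+\chi$ is constant on each $O_h$, $h\in\mathcal H_1$.

**Theorem.** *Assume (H1)–(H4). Then $f$ has a unique absolutely continuous invariant probability measure $\mu$. Put $\nu=\mu\times\mathrm{Leb}$. There are $C,\gamma>0$ such that, for all $\phi\in C^\alpha(\mathbb T^2)$, $\psi\in L^\infty(\mathbb T^2)$ and $n\ge0$, the correlation*
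$$\operatorname{Cor}_n(\phi,\psi)=\int\phi\cdot\psi\circ F^n\,d\nu-\int\phi\,d\nu\int\psi\,d\nu$$
*satisfies*
$$|\operatorname{Cor}_n(\phi,\psi)|\le Ce^{-\gamma\sqrt n}\,\|\phi\|_{C^\alpha}\|\psi\|_\infty .$$

This contains Eslami's theorem [E, Theorem 1]; the appendix matches the hypotheses. In [E] it is also assumed that $\lambda<1/2$, that $\tau$ is piecewise $C^1$, and that a mixing invariant measure and a suitable Banach space are given. We use none of these assumptions.

### Earlier results

Quantitative mixing in the presence of a neutral direction rests on Dolgopyat's cancellation method [D1, D2]. Eslami [E] implements it with complex standard pairs. He proves a growth lemma, finds overlapping transversal branches, and then splits and recombines pairs so as to lower their total weight. I know of no other proof in this generality.

Exponential rates are known under additional hypotheses.

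* Butterley and Eslami [BE] treat piecewise $C^2$ maps $f$ and $\tau$ with finitely many pieces. They use a growth lemma and an exponential transversality estimate modelled on Tsujii's [T].
* Bruin and Terhesiu [BT] treat a class of piecewise $C^2$ maps with finitely many branch images, under a uniform non-integrability condition. They use an invariant cone of pairs of functions with controlled jumps.
* Araújo and Melbourne [AM] treat semiflows over full-branch Markov $C^{1+\alpha}$ maps.
* Gouëzel [G] and Butterley [B2] use Young towers over $C^2$ bases. Castorrini and Fernando [CF] treat smooth partially hyperbolic bases.

For Lipschitz roof functions over Markov maps, Zhang [Z] proves stretched-exponential mixing of the suspension semiflow.

### What is new

The new part is the proof of cancellation, Lemmas 4 and 5. Let $L_b$ be the transfer operator twisted by $e^{ib\tau}$, and let $\sigma_N=\tau_N'/(f^N)'$. When $|b|$ is large, translating $L_b^Nu$ by $s/b$ has almost the same effect as replacing $u$ by $e^{is\sigma_N}u$. Translation preserves the $L^1$ norm, so we may average over $s$. The averaging gains an amount proportional to the conditional variance of $\sigma_N$ given $f^N$. By (H4), this variance does not tend to zero.

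All branches are treated at once, and we never locate the places where cancellation occurs. So the proof needs no standard pairs, growth lemma, tower, invariant cones, transversal branches or Dolgopyat operators.

The other ingredients are known, and we include their proofs. The function space is Keller's [K]; see also Saussol [S]. Butterley [B1] used it for twisted operators with countably many branches. Lemma 2 is a form of the classical compactness argument of Ionescu Tulcea and Marinescu. The passage from high to low frequencies by taking powers, and the final Fourier summation, follow [E]. We quote only textbook real analysis.

### Notation

Functions on $[0,1]$ are extended by zero to $\mathbb R$, and pointwise statements about them hold almost everywhere. The letter $C$ denotes constants that depend only on the system. They never depend on the frequency, the time or the functions involved.

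For $b\in2\pi\mathbb Z$ define $L_b$ by
$$L_b^ng=\sum_{h\in\mathcal H_n}w_h\cdot g\circ h,\qquad w_h=\mathbf 1_{D_h}\,|h'|\,e^{ib\tau_n\circ h},$$
and write $L=L_0$. Then $L$ preserves integrals and $|L_b^ng|\le L^n|g|$. In particular $\|L_bg\|_1\le\|g\|_1$.

## 2. Regularity and compactness

Let $\operatorname{osc}_\varepsilon g(x)$ be the essential supremum of $|g(y)-g(z)|$ over $y,z\in(x-\varepsilon,x+\varepsilon)$. It is lower semicontinuous in $x$. It bounds $|g(y)-g(z)|$ whenever $y$ and $z$ are Lebesgue points of $g$ in that interval.

Let $V$ be the space of $g\in L^\infty[0,1]$ with $\int_{\mathbb R}\operatorname{osc}_\varepsilon g=O(\varepsilon^\alpha)$ as $\varepsilon\to0$. A number $r_0\in(0,1]$ will be fixed in Lemma 1. Put $r_b=r_0/|b|$ for $b\ne0$, and define for all $b\in 2\pi\mathbb Z$
$$[g]_b=\sup_{0<\varepsilon\le r_b}\Big(\frac{r_b}{\varepsilon}\Big)^{\alpha}\int_{\mathbb R}\operatorname{osc}_\varepsilon g,\qquad \|g\|_{(b)}=\|g\|_1+[g]_b .$$
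We need four elementary facts.

**(V1)** Put $G=|g|+\operatorname{osc}_{r_b}g$. Then $\int G\le\|g\|_{(b)}$, and $|g|\le G(x)$ on $(x-r_b,x+r_b)$ for almost every $x$. Integrating over intervals of length $r_b$ gives
$$r_b\|g\|_{L^\infty(J)}\le\int_JG\qquad\text{for every interval $J$ with }|J|\ge r_b. \tag{1}$$
In particular $\|g\|_\infty\le r_b^{-1}\|g\|_{(b)}$. Using $\int\operatorname{osc}_\varepsilon g\le6\|g\|_\infty$ for $r_b<\varepsilon\le r_0$, we get
$$\|g\|_{(b)}\le\|g\|_{(0)}\le Cb^2\|g\|_{(b)}\qquad(b\ne0). \tag{2}$$

**(V2)** Closed balls of $\|\cdot\|_{(b)}$ are compact in $L^1$. They are precompact by the Kolmogorov–Riesz criterion, since $\|g(\cdot+t)-g\|_1\le\int\operatorname{osc}_\varepsilon g$ for $|t|<\varepsilon$. They are closed by Fatou's lemma, since $g_j\to g$ a.e. implies $\operatorname{osc}_\varepsilon g\le\liminf\operatorname{osc}_\varepsilon g_j$.

**(V3)** A nonzero $g\ge0$ in $V$ is bounded below by a positive constant on some interval. Otherwise $g\le\operatorname{osc}_\varepsilon g$ for every $\varepsilon$, which gives $\int g=0$.

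**(V4)** The space $V$ is an algebra. It is closed under $g\mapsto\operatorname{Re}g$ and $g\mapsto|g|$, and these operations do not increase the norms. Also $\|\varphi g\|_{(0)}\le C\|\varphi\|_{C^\alpha}\|g\|_{(0)}$. The statements about products follow from $\operatorname{osc}_\varepsilon(\varphi g)\le\|\varphi\|_\infty\operatorname{osc}_\varepsilon g+\|g\|_\infty\operatorname{osc}_\varepsilon\varphi$.

**Lemma 1 (Lasota–Yorke inequality).** *There are $r_0\in(0,1]$, $q\in(0,1)$ and $C_1\ge1$ such that, for all $b$, $n$ and $g\in V$,*
$$[L_b^ng]_b\le C_1q^n[g]_b+C_1\|g\|_1 .$$

*Proof.* In this proof $C$ depends only on $K$. Write $r=r_b$, and let $\varepsilon\le r$ and $h\in\mathcal H_n$. We bound the oscillation of $w_h\cdot g\circ h$ on $B=(x-\varepsilon,x+\varepsilon)$.

Suppose first that $B\subset D_h$. By (H2), for $y,z\in B$ we have $|w_h(y)|\le C|h'(x)|$ and
$$|w_h(y)-w_h(z)|\le C|h'(x)|\,(\varepsilon^\alpha+|b|\varepsilon)\le C|h'(x)|\,r_0^\alpha(\varepsilon/r)^\alpha .$$
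The set $h(B)$ lies within $\lambda^n\varepsilon$ of $hx$. So the oscillation is at most
$$C|h'(x)|\Big(\operatorname{osc}_{\lambda^n\varepsilon}g(hx)+r_0^\alpha(\varepsilon/r)^\alpha G(hx)\Big).$$

If $B$ contains an endpoint of $D_h$, the oscillation is at most $2\|h'\|_\infty\|g\|_{L^\infty(O_h)}$. Such $x$ form a set of measure at most $4\varepsilon$. For all other $x$ the oscillation is zero.

Integrate in $x$, change variables, and sum over $h$:
$$\int\operatorname{osc}_\varepsilon(L_b^ng)\le C\int\operatorname{osc}_{\lambda^n\varepsilon}g+Cr_0^\alpha\Big(\frac\varepsilon r\Big)^\alpha\int G+8\varepsilon\sum_h\|h'\|_\infty\|g\|_{L^\infty(O_h)} .$$
In the last sum, apply (1) to the disjoint intervals $O_h$ with $|O_h|\ge r_0$, and use $\|h'\|_\infty\le\lambda^n$. For the remaining branches use $r\|g\|_\infty\le\|g\|_{(b)}$. Multiplying by $(r/\varepsilon)^\alpha$, we obtain
$$[L_b^ng]_b\le C\Big(\lambda^{\alpha n}+r_0^\alpha+\sum_{h\in\mathcal H_n,\ |O_h|<r_0}\|h'\|_\infty\Big)\|g\|_{(b)} . \tag{3}$$

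By (H1), we can choose first $n=n_0$ large and then $r_0$ small so that the coefficient in (3) is at most $1/2$. Iterating gives $[L_b^{kn_0}g]_b\le2^{-k}[g]_b+\|g\|_1$. The remaining steps, fewer than $n_0$, are covered by (3). ∎

Let $V_0$ be the space of real $g\in V$ with $\int g=0$. Call $g$ *$b$-lossless* if $\|L_b^ng\|_1=\|g\|_1$ for all $n$.

**Lemma 2.** *Fix $b$. Let $E=V$ if $b\ne0$, and $E=V_0$ if $b=0$. If $0$ is the only $b$-lossless element of $E$, then the norm of $L_b^n$ on $(E,\|\cdot\|_{(b)})$ decays exponentially.*

*Proof.* Let $g\in E$. The numbers $\|L_b^ng\|_1$ decrease to a limit $a$. By Lemma 1 and (V2), a subsequence of $L_b^ng$ converges in $L^1$ to some $g_*\in E$. Then $\|L_b^kg_*\|_1=a$ for all $k\ge0$. So $g_*$ is $b$-lossless, and $a=0$.

Thus the $L^1$-contractions $L_b^n$ tend to zero pointwise on the unit ball of $E$. This ball is compact in $L^1$, so the convergence is uniform. By Lemma 1,
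$$\|L_b^{2n}g\|_{(b)}\le Cq^n\|g\|_{(b)}+C\|L_b^ng\|_1 ,$$
so some power of $L_b$ has norm less than $1$ on $E$. ∎

**Corollary 3.** *The map $f$ has a unique invariant probability density $\rho$. It lies in $V$ and is positive a.e. on $[0,1]$. After increasing $q<1$ if necessary,*
$$\Big\|L^ng-\rho\int g\Big\|_\infty\le Cq^n\|g\|_{(0)}\qquad(g\in V). \tag{4}$$

*Proof.* By (V3) and (H3), if $g\in V$ is nonzero and $g\ge0$, then $L^ng>0$ a.e. for all large $n$. Apply this to the positive and negative parts of a nonzero $g\in V_0$. It gives $\|L^ng\|_1<\|g\|_1$ for large $n$. So Lemma 2 applies with $b=0$.

In particular $L^{n+1}1-L^n1=L^n(L1-1)$ decays exponentially. Hence $L^n1$ converges in $L^1$ to an invariant probability density $\rho$. It lies in $V$ by Lemma 1 and (V2), and $\rho=L^n\rho>0$ a.e. Applying Lemma 2 to the real and imaginary parts of $g-\rho\int g$ gives (4). Since $V$ is dense in $L^1$, we have $L^ng\to\rho\int g$ in $L^1$ for every $g\in L^1$. This proves uniqueness. ∎

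From now on $d\mu=\rho\,dx$.

## 3. Cancellation

The slope $\sigma_n=\tau_n'/(f^n)'$ is defined almost everywhere. It satisfies $\sigma_n\circ h=(\tau_n\circ h)'$ for $h\in\mathcal H_n$, so $|\sigma_n|\le K$.

Let $Pg=L(\rho g)/\rho$. Then $\|Pg\|_\infty\le\|g\|_\infty$ and $P(g\circ f)=g$. Put
$$\theta_n=P^n\sigma_n,\qquad d_n=\int(\sigma_n-\theta_n\circ f^n)^2\,d\mu .$$
Thus $d_n$ is the mean conditional variance of $\sigma_n$ given $f^n$.

**Lemma 4.** $\limsup_{n\to\infty}d_n>0$.

*Proof.* Differentiating $\tau_{n+1}=\tau+\tau_n\circ f=\tau_n+\tau\circ f^n$ gives
$$\sigma_{n+1}=\sigma_n\circ f+\frac{\sigma_1}{(f^n)'\circ f}=\frac{\sigma_n+\tau'\circ f^n}{f'\circ f^n}.$$
Apply $P^{n+1}$ to the first equality. It gives $\|\theta_{n+1}-\theta_n\|_\infty\le K\lambda^n$, so $\theta_n$ converges in $L^\infty$ to some $\theta$.

Suppose that $d_n\to0$. Then $e_n=\sigma_n-\theta\circ f^n$ tends to $0$ in $L^2(\mu)$. The second expression for $\sigma_{n+1}$ gives
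$$\Big(\frac{\theta+\tau'}{f'}-\theta\circ f\Big)\circ f^n=e_{n+1}-\frac{e_n}{f'\circ f^n}.$$
The $L^2(\mu)$ norm of the left side does not depend on $n$, while that of the right side tends to $0$. Since $\rho>0$, it follows that $\tau'=f'\cdot\theta\circ f-\theta$ Lebesgue almost everywhere.

Put $\chi(x)=\int_0^x\theta$. On each $O_h$ with $h\in\mathcal H_1$, the function $\tau-\chi\circ f+\chi$ is locally Lipschitz and has derivative zero a.e. So it is constant there, contrary to (H4). ∎

Write $\mathbb E_s$ for the average over $s\in(-r_0,r_0)$. Fix $c>0$ such that
$$|\mathbb E_s\,e^{is\xi}|=\Big|\frac{\sin r_0\xi}{r_0\xi}\Big|\le1-c\xi^2\qquad\text{for }|\xi|\le2K. \tag{5}$$

**Lemma 5 (averaging over translations).** *For each $N\ge 1$ there are numbers $\epsilon_N(b)$, tending to $0$ as $|b|\to\infty$, with the following property. If $b\neq0$, $u\in V$, and $|u|\le a\rho+\eta$ for constants $a,\eta\ge0$, then*
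$$\|L_b^Nu\|_1\le(1-cd_N)\,a+\eta+\lambda^{\alpha N}[u]_b+\epsilon_N(b)\|u\|_\infty .$$

*Proof. Step 1: translate.* For $h\in\mathcal H_N$ and $|s|<r_0$ put
$$\Delta_h(x,s)=\big|w_h(x+s/b)-w_h(x)\,e^{is\sigma_N(hx)}\big|,\qquad \epsilon_N(b)=\mathbb E_s\sum_h\int_{\mathbb R}\Delta_h(x,s)\,dx .$$
A product containing $w_h(x)$ is read as $0$ when $x\notin D_h$.

Let $|b|\to\infty$. If $\tau_N\circ h$ is differentiable at $x\in D_h$, then
$$b\,\big(\tau_N(h(x+s/b))-\tau_N(hx)\big)\to s\,\sigma_N(hx).$$
Since $h'$ is continuous, $\Delta_h(x,s)\to0$. If $x\notin\overline{D_h}$, then $\Delta_h(x,s)=0$ for large $|b|$. Moreover $\Delta_h\le2\|h'\|_\infty\mathbf 1_{[-1,2]}(x)$, which is summable over $h$ by (H1). By dominated convergence, $\epsilon_N(b)\to0$.

Now compare the terms indexed by $h$ in $L_b^Nu(x+s/b)$ and in $L_b^N(e^{is\sigma_N}u)(x)$. For almost every $x$ they differ by at most
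$$\|u\|_\infty\,\Delta_h(x,s)+|w_h(x)|\operatorname{osc}_{\lambda^Nr_b}u(hx).$$
Indeed, if $x$ and $x+s/b$ both lie in $D_h$, their images under $h$ are less than $\lambda^Nr_b$ apart. Otherwise at least one of the two terms vanishes, and the first summand alone is a bound.

Sum over $h$, integrate in $x$, and average over $s$. Translation does not change $\|L_b^Nu\|_1$, so
$$\|L_b^Nu\|_1\le\mathbb E_s\big\|L_b^N(e^{is\sigma_N}u)\big\|_1+\lambda^{\alpha N}[u]_b+\epsilon_N(b)\|u\|_\infty . \tag{6}$$

*Step 2: average.* Write $u=av+u_1$ with $|v|\le\rho$ and $|u_1|\le\eta$ on $[0,1]$. The part $u_1$ contributes at most $\eta$ to the average in (6). It remains to prove that
$$\mathbb E_s\big\|L_b^N(e^{is\sigma_N}v)\big\|_1\le1-cd_N. \tag{7}$$

Fix $x$. For the branches $h\in\mathcal H_N$ with $x\in D_h$, put
$$p_h=\frac{|h'(x)|\,\rho(hx)}{\rho(x)},\qquad z_h=\frac{w_h(x)\,v(hx)}{\rho(x)},\qquad \xi_h=\sigma_N(hx).$$
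Then $|z_h|\le p_h$, $\sum p_h=1$ and $\sum p_h\xi_h=\theta_N(x)$. Also
$$L_b^N(e^{is\sigma_N}v)(x)=\rho(x)\sum_hz_he^{is\xi_h}.$$
Let $W(x)=\sum_h p_h(\xi_h-\theta_N(x))^2$. Expanding the square and using (5),
$$\mathbb E_s\Big|\sum_hz_he^{is\xi_h}\Big|^2\le\sum_{h,k}p_hp_k\big(1-c(\xi_h-\xi_k)^2\big)=1-2cW(x).$$
By the Cauchy–Schwarz inequality and $\sqrt{1-2t}\le1-t$,
$$\mathbb E_s\big|L_b^N(e^{is\sigma_N}v)(x)\big|\le\rho(x)\,(1-cW(x)).$$
A change of variables gives $\int\rho W=d_N$. Integrating in $x$ therefore proves (7). ∎

## 4. Decay at every nonzero frequency

**Proposition 6.** *There is $\gamma_0>0$ such that, for all $b\in2\pi\mathbb Z\setminus\{0\}$, $n\ge0$ and $g\in V$,*
$$\|L_b^ng\|_1\le Ce^{-\gamma_0n/\log|b|}\,\|g\|_{(0)} .$$

*Proof. High frequencies.* By Lemma 4 there is $\delta\in(0,1/3)$ such that $cd_N\ge3\delta$ for infinitely many $N$. Let $N$ be one of these.

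Let $m$ be the least integer with $q^m\le|b|^{-3}$, so that $m\le C\log|b|$. Put $u=L_b^mg$. By (4) and (2),
$$|u|\le L^m|g|\le\|g\|_1\,\rho+C|b|^{-1}\|g\|_{(b)} .$$
In particular $\|u\|_\infty\le C\|g\|_{(b)}$. Lemma 1 gives $[u]_b\le C\|g\|_{(b)}$. Lemmas 5 and 1 now give, respectively,
$$\|L_b^{m+N}g\|_1\le(1-3\delta)\|g\|_1+C\big(|b|^{-1}+\lambda^{\alpha N}+\epsilon_N(b)\big)\|g\|_{(b)},$$
$$[L_b^{m+N}g]_b\le C_1\|g\|_1+C_1|b|^{-3}[g]_b .$$

Put $\kappa=\delta/C_1$ and $\|g\|_*=\|g\|_1+\kappa[g]_b$, so that $\kappa\|g\|_{(b)}\le\|g\|_*\le\|g\|_{(b)}$. Adding $\kappa$ times the second inequality to the first gives
$$\|L_b^{m+N}g\|_*\le\Big(1-2\delta+C\kappa^{-1}\big(|b|^{-1}+\lambda^{\alpha N}+\epsilon_N(b)\big)\Big)\|g\|_* .$$
The constants $C$, $\kappa$ and $\delta$ do not depend on $N$ or $b$. Choose first $N$ large, and then $b_0$ large, so that the coefficient is at most $1-\delta$ whenever $|b|\ge b_0$. Iterating, and using that $L_b$ contracts $L^1$, we get
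$$\|L_b^ng\|_1\le(1-\delta)^{\lfloor n/(m+N)\rfloor}\|g\|_{(0)} .$$
This proves the proposition for $|b|\ge b_0$.

*Low frequencies.* Finitely many $b\neq0$ remain. By Lemma 2, it suffices to show that every $b$-lossless $g\in V$ is zero.

For such a $g$ we have $|L_b^ng|=L^n|g|$ a.e., for every $n$. This means that, for almost every $x$, the numbers $(e^{ib\tau_n}g)(hx)$ with $h\in\mathcal H_n$ and $x\in D_h$ lie on one ray from the origin. Their $k$-th powers then also lie on one ray. Hence $g^k\in V$ is $kb$-lossless for every $k\ge1$.

Choose $k$ with $k|b|\ge b_0$. Then $\|g^k\|_1=\|L_{kb}^n(g^k)\|_1\to0$ by the first part, so $g=0$. ∎

## 5. Proof of the theorem

Existence and uniqueness of $\mu$ were proved in Corollary 3. Normalise so that $\|\phi\|_{C^\alpha}=\|\psi\|_\infty=1$. For $b\in2\pi\mathbb Z$ let $\phi_b(x)=\int_0^1\phi(x,y)e^{iby}\,dy$. By (V4), $\|\phi_b\rho\|_{(0)}\le C$. A change of variables gives
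$$\int\phi_b(x)e^{-iby}\;\psi\circ F^n\,d\nu=\iint L_b^n(\phi_b\rho)(x)\,e^{-iby}\,\psi(x,y)\,dx\,dy .$$
So the correlation of the mode $\phi_b(x)e^{-iby}$ with $\psi$ has modulus at most $Cq^n$ if $b=0$, by (4). If $b\ne0$, it has modulus at most $Ce^{-\gamma_0n/\log|b|}$, by Proposition 6.

The Fejér mean of order $M$ of $\phi$ in the variable $y$ is a combination of the modes with $|b|<2\pi M$, with coefficients in $[0,1]$. Since $\phi$ is $\alpha$-Hölder with $\alpha<1$, this mean differs from $\phi$ by at most $CM^{-\alpha}$ uniformly. Therefore
$$|\operatorname{Cor}_n(\phi,\psi)|\le C\big(M^{-\alpha}+q^n+Me^{-\gamma_0n/\log(2\pi M)}\big).$$
Take $M=\lceil e^{\beta\sqrt n}\rceil$ with $\beta=\sqrt{\gamma_0}/2$. For large $n$ we have $\log(2\pi M)\le2\beta\sqrt n$, so the last term in the bracket is at most $2e^{-\beta\sqrt n}$. The theorem follows with $\gamma=\alpha\beta$. ∎

## Appendix. Comparison with the hypotheses of [E]

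Nothing in this appendix is used in the proof. Equation numbers refer to the arXiv version of [E], whose Theorem 1 assumes (2.1)–(2.9).

Conditions (2.3) and (2.5) give (H1). Conditions (2.4) and (2.9) give (H2). Condition (2.6) gives (H3), because every open interval contains some $\overline{O_h}$, and (2.6) also forces $f$ to be onto. Condition (2.8) is (H4).

Our hypotheses persist when each branch is cut into a bounded number of pieces. So we may cut the circle at $0$ and at $f^{-1}(0)$. We may also pass to the joint partition of $f$ and $\tau$ when $\tau$ has boundedly many discontinuities in each branch.

Two conventions are implicit in [E]. We follow both, and both are necessary.

**The function $\chi$ is Lipschitz on the cut circle $[0,1]$.** This is how (2.8) is used in [E, Section 5], where it is applied to a function $\int_0^x\theta$ that need not take equal values at $0$ and $1$.

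Excluding only periodic $\chi$ would not suffice. Take $f(x)=3x \bmod 1$ and $\tau(x)=2x$. No periodic $\chi$ makes $\tau-\chi\circ f+\chi$ piecewise constant, as one sees by integrating $2=3\chi'\circ f-\chi'$ over $[0,1]$. Yet $F$ preserves $y-x \bmod 1$, so it does not mix.

**Condition (2.9) holds on whole branches of the partition in (2.5).** This is how it is used in [E, Sections 4 and 6], where the phases $\tau_n\circ h$ are taken to be $C^1$ on the intervals that carry the standard pairs.

If $\tau$ could also jump on an arbitrary countable set, (2.1)–(2.9) would imply no rate at all. To see this, let $f(x)=3x\bmod1$, and start with a smooth nonconstant $\tau$ that vanishes on $(0,1/3)$. The equation $\tau'=3\theta\circ f-\theta$ has no bounded solution, since it forces $\theta(x)=\theta(x/3)/3$ and hence $\theta=0$.

Let $J=(0,\varepsilon)\subset(0,1/3)$, and let $R\ge0$ be the first entry time into $J$, which is finite a.e. Put $\chi=-\tau_R$, so that $\tau=\chi\circ f-\chi$ off $J$. Put $\Phi=e^{2\pi i(y-\chi(x))}$ and choose a smooth $\phi$ with $\|\phi-\Phi\|_1<1/10$. Now take $n$ as large as we like. Redefine $\tau$ on $J$ as a step function so close in measure to $\chi\circ f-\chi$ that $\|\Phi\circ F-\Phi\|_1<1/(10n)$. Then $|\operatorname{Cor}_n(\phi,\overline\Phi)|>4/5$.

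Repeat this construction on intervals $J$ that shrink fast enough for all the earlier strict inequalities to survive. The limiting $\tau$ is piecewise $C^1$, its jumps accumulate only at $0$, and its derivative is unchanged. So it is still not cohomologous to a piecewise constant. By the choice of the times $n$, it violates any prescribed rate of mixing.
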